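\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{cited}{Theorem}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\W}{\mathcal W}

\title[Realization of bi-Hamiltonian manifolds]{Every real-analytic bi-Hamiltonian manifold has a symplectic--Nijenhuis realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the symplectic realization problem for pairs of compatible Poisson structures in the real-analytic category, with no assumption on ranks or singularities. Globally, any such pair on $M$ is the image, under a single submersion, of the canonical Poisson structures of the two factors of an open subset of $T^*M\times T^*M$. Locally, any such pair in dimension $n$ is a quotient of one fixed constant-coefficient pair in dimension $2n$, and also of the $n$-particle Toda pair. The dimension $2n$ is optimal. As applications we prove the analytic case of a conjecture of Panasyuk on Veronese webs, and a version of Lie's third theorem for compatible Lie brackets.
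\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
A \emph{bi-Hamiltonian manifold} $(M,P_0,P_1)$ carries two Poisson structures whose linear combinations are all Poisson. If $P_0$ is nondegenerate, the recursion operator $N=P_1^\sharp(P_0^\sharp)^{-1}$ is a Nijenhuis tensor, and $M$ is called \emph{symplectic--Nijenhuis} \cite{MM}.

Many important pairs have no recursion operator. The motivating example of De Nicola, Marrero and Padr\'on \cite{DMP} is the Toda lattice in Flaschka variables. They look for a structure on a different space, with a recursion operator, which induces the given pair. For the Toda lattice one exists, because the pair is a quotient of a symplectic--Nijenhuis manifold to begin with. The question behind this example is whether \emph{every} pair is such a quotient.

Call a map $u:(S,Q_0,Q_1)\to(M,P_0,P_1)$ \emph{bi-Poisson} if $u_*Q_i=P_i$ for $i=0,1$. A \emph{realization} of $M$ is a surjective bi-Poisson submersion from a symplectic--Nijenhuis manifold.

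\medskip
\noindent\textbf{Problem.} \emph{Does every bi-Hamiltonian manifold have a realization?}
\medskip

According to Panasyuk \cite{Pan17}, the realization problem was posed by Zakrzewski shortly before his death in 1998. Petalidou studied it in \cite{Pet00} and states it in the above global form in \cite{Pet15}.

\subsection{Previous results}
For one Poisson structure, local realizations are due to Lie \cite{Lie} in constant rank and to Weinstein \cite{W83} in general. Global realizations are due to Karasev \cite{Kar} and Weinstein \cite{W87}. For pairs, the best results I know are the following.

\begin{itemize}
\item \emph{Pairs that already have a recursion operator.} Poisson--Nijenhuis manifolds are realized by the symplectic--Nijenhuis local groupoids of Sti\'enon and Xu \cite{SX}. Explicit formulas are given by Petalidou \cite{Pet15} and by Broka and Xu \cite{BX}.
\item \emph{Kronecker pairs, locally.} Here all nonzero complex combinations of $P_0,P_1$ have the same constant rank. After special cases in \cite{Pet00} and examples in \cite{Pan00}, local realizations were obtained from results of Turiel; see \cite[\S9]{Pan17}.
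\item \emph{Products of these.} By Turiel's theorem \cite{Tur}, an analytic pair is a product of a Kronecker pair and a symplectic pair near each point of a dense open set, provided a necessary condition on its characteristic polynomial holds.
\end{itemize}
These results do not cover general singular points, or regular points where the pair does not split. They give no global theorem for pairs without a recursion operator.

\subsection{Results}
Let $\K=\R$ or $\C$. ``Analytic'' means real-analytic or holomorphic accordingly. Manifolds are Hausdorff and second countable. We write $\pi=\sum_i\partial_{p_i}\wedge\partial_{x^i}$ for the canonical Poisson structure of a cotangent bundle, and $o_x=(0_x,0_x)\in T^*M\times T^*M$.

\begin{mainthm}[Global realization]\label{A}
Let $M$ be a real-analytic manifold, or a complex manifold with a holomorphic affine connection (for example, a Stein manifold). Let $P_0,P_1$ be any compatible analytic Poisson structures on $M$.
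\begin{enumerate}
\item[(i)] There are an open neighbourhood $S$ of $\{o_x:x\in M\}$ in $T^*M\times T^*M$ and an analytic submersion $u:S\to M$ with
\[
u(o_x)=x,\qquad u_*(\pi\oplus0)=P_0,\qquad u_*(0\oplus\pi)=P_1 .
\]
\item[(ii)] For any distinct $c_0,c_1\in\K$, the same holds with $(\pi\oplus\pi,\ c_0\pi\oplus c_1\pi)$ in place of $(\pi\oplus0,\ 0\oplus\pi)$. In particular $M$ has a realization, with a global section and with recursion operator $c_0\,\mathrm{id}\oplus c_1\,\mathrm{id}$.
\item[(iii)] If $\K=\R$ and $X$ is a complexification of $M$, there is an analytic submersion $v$ from a neighbourhood of $M$ in the holomorphic symplectic manifold $T^*X$ onto $M$, with $v_*\operatorname{Re}\pi=P_0$ and $v_*\operatorname{Im}\pi=P_1$.
\end{enumerate}
\end{mainthm}

The existence of $u$ in (i) forces two bivector fields $P_0,P_1$ to be compatible Poisson structures. So (i) characterizes compatibility.

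Locally the dimension can be halved, and the realizing space can be fixed in advance.

\begin{mainthm}[Universal local models]\label{B}
Let $(S,Q_0,Q_1)$ be an analytic symplectic--Nijenhuis manifold of dimension $2m$. Let $y\in S$ be a point where the recursion operator has $m$ distinct eigenvalues, all in $\K$. Let $x$ be any point of any analytic bi-Hamiltonian manifold $(M,P_0,P_1)$ of dimension $n$. Suppose that either
\begin{enumerate}
\item[(a)] $m\ge n$, or
\item[(b)] all nonzero complex combinations of $P_0(x),P_1(x)$ have the same corank $r$, and $2m\ge n+r$.
\end{enumerate}
Then there is a germ of an analytic bi-Poisson submersion $(S,y)\to(M,x)$.
\end{mainthm}

For example, fix distinct $c_1,\dots,c_n\in\K$. For every analytic pair near a point of $\K^n$ there are independent analytic functions $u^1,\dots,u^n$ of $(p,q)\in\K^{2n}$ with
\begin{equation}\label{flat}
\sum_{i=1}^n\frac{\partial(u^a,u^b)}{\partial(p_i,q_i)}=P_0^{ab}(u),\qquad
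\sum_{i=1}^nc_i\,\frac{\partial(u^a,u^b)}{\partial(p_i,q_i)}=P_1^{ab}(u).
\end{equation}
Thus Lie's theorem on function groups holds for two brackets at once, with no extra variables. One can also take for $S$ the phase space of the $n$-particle Toda lattice (Section~\ref{sec:B}). The example of \cite{DMP} is therefore universal: \emph{every} analytic pair of dimension $n$ is locally a quotient of it.

The bounds are optimal. For a Poisson submersion $u$ from a symplectic manifold, $Q_0^\sharp\circ du^*$ embeds $\ker P_0(x)$ in $\ker du$. Hence $2m\ge n+\operatorname{corank}P_0(x)$, and the right side is $2n$ when $P_0(x)=0$.

Theorem~\ref{B} follows from a criterion which involves only linear algebra at one point. For $\lambda=(\lambda_0,\lambda_1)$ put $Q_\lambda=\lambda_0Q_0+\lambda_1Q_1$.

\begin{mainthm}\label{C}
Let $(S,Q_0,Q_1)$ and $(M,P_0,P_1)$ be analytic bi-Hamiltonian manifolds. Let $\ell:T_yS\to T_xM$ be a linear map taking $Q_i(y)$ to $P_i(x)$ for $i=0,1$. Suppose that $\ell$ is \emph{admissible}, meaning that the complexified map
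\[
D_\lambda=Q_\lambda^\sharp\circ\ell^*:T_x^*M\to T_yS
\]
is injective for some $\lambda$ and has kernel of dimension at most $1$ for all $\lambda\in\C^2\setminus\{0\}$. Then $\ell$ is the differential of an analytic bi-Poisson germ $(S,y)\to(M,x)$.
\end{mainthm}

The bound $1$ cannot be replaced by $2$. On $\K^2$, take $Q_0=P_0=\partial_1\wedge\partial_2$, $Q_1=0$, $P_1=x^1P_0$, and $\ell=\mathrm{id}$ at the origin.

Section~\ref{sec:app} gives two applications. Corollary~\ref{D} proves, in the analytic category, Panasyuk's conjecture that a Veronese web extends to any prescribed cyclic Nijenhuis operator. This was known in dimension $3$ \cite{Pan17}. Corollary~\ref{E} shows that every pair of compatible Lie brackets on a finite-dimensional space comes from a Nijenhuis tensor on the local Lie group of the first bracket.

\subsection{Methods and scope}
Both proofs treat the pencil as one object over $\C\PP^1$, a viewpoint that goes back to Gelfand and Zakharevich \cite{GZ}.

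For Theorem~\ref{A}, we realize each member of the pencil separately by the spray construction of Crainic and M\u arcu\c t \cite{CM}. We then glue two such families over discs and pass to the space of holomorphic sections. Gluing of this kind is standard in twistor theory \cite{HKLR,Feix}, and Mayrand \cite{May} used it to put hyperk\"ahler metrics on symplectic groupoids. Here the obvious gluing fails: the constant sections have normal bundle $\OO^n\oplus\OO(-1)^n$, so there are too few sections. The new step is to add a second cotangent factor and twist the gluing by a Hamiltonian flow. The twist makes the normal bundle trivial and preserves the map to $M$.

For Theorem~\ref{C}, we show that the obstructions to a formal solution lie in a hypercohomology group on $\C\PP^1$ that vanishes.

Both proofs use analyticity, and I do not settle the problem for $C^\infty$ pairs. For those, the proof of Theorem~\ref{C} and Borel's lemma give Theorems~\ref{B} and~\ref{C} up to errors vanishing to infinite order at $y$.

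Our conventions are $\{f,g\}=P(df,dg)$ and $\langle\beta,P^\sharp\alpha\rangle=P(\alpha,\beta)$. The Hamiltonian vector field of $f$ is $P^\sharp df$.

\section{Proof of Theorem \ref{A}}

Until \S\ref{real}, $X$ is a complex manifold of dimension $n$ with a holomorphic affine connection, and all objects are holomorphic.

\subsection{One Poisson structure}
Let $s:T^*X\to X$ be the projection and $\vartheta=\sum p_i\,dx^i$ the tautological form. For a Poisson structure $P$ on $X$, let $V_P$ be the vector field on $T^*X$ whose value at $\xi$ is the horizontal lift of $P^\sharp\xi$. It is linear in $P$ and vanishes on the zero section. Its flow $\varphi_\tau$ is therefore defined for $0\le\tau\le1$ near the zero section. Put
\[
\omega_P=\int_0^1\varphi_\tau^*\,d\vartheta\;d\tau,\qquad t_P=s\circ\varphi_1 .
\]
At a point of the zero section, $\varphi_\tau$ has linearization $(x,p)\mapsto(x+\tau P^\sharp p,\,p)$. So at such a point
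\[
\omega_P=\sum_j dp_j\wedge dx^j+\tfrac12\sum_{i,j}P^{ij}\,dp_j\wedge dp_i .
\]
Hence $\omega_P$ is symplectic near the zero section. Let $\Pi_P$ be the Poisson structure defined by $\Pi_P^\sharp(i_v\omega_P)=-v$. Then $\Pi_0=\pi$. The last formula gives $i_{\partial_{p_j}}\omega_P=dt_P^j$, that is,
\begin{equation}\label{dt}
\Pi_P^\sharp\,dt_P^j=-\partial_{p_j}\qquad\text{along the zero section.}
\end{equation}

Let $m_c$ be fibrewise multiplication by $c\in\C^*$. Since $m_c^*V_P=V_{cP}$ and $m_c^*\vartheta=c\vartheta$, we have
\begin{equation}\label{scale}
(m_c)_*\Pi_{cP}=c\,\Pi_P,\qquad t_P\circ m_c=t_{cP}.
\end{equation}

The next lemma is due to Crainic and M\u arcu\c t \cite{CM}. We recall the proof of Frejlich and M\u arcu\c t \cite{FM}, which works equally in the holomorphic setting.

\begin{lemma}\label{dual}
Near the zero section, $s_*\Pi_P=P$, and $\Pi_P(s^*\alpha,t_P^*\alpha')=0$ for all covectors $\alpha,\alpha'$.
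\end{lemma}

\begin{proof}
Drop the subscript $P$. The subbundle
\[
\mathcal L=\{(v,s^*\alpha):ds(v)=P^\sharp\alpha\}
\]
is the pullback of the graph of $P$ by a submersion, so it is a Dirac structure. The pair $(V,\vartheta)$ is a section of $\mathcal L$. Hence the Dorfman bracket with this section,
\[
(v,\beta)\mapsto([V,v],\ L_V\beta-i_vd\vartheta),
\]
preserves $\mathcal L$, and so does the flow it generates. Differentiation in $\tau$ shows that this flow is
\[
(v,\beta)\mapsto\Big(\varphi_\tau^*v,\ \varphi_\tau^*\beta-i_{\varphi_\tau^*v}\int_0^\tau\varphi_\sigma^*d\vartheta\,d\sigma\Big).
\]
At $\tau=1$ we obtain $\mathcal L=\{(v,\,t^*\alpha'-i_v\omega):dt(v)=P^\sharp\alpha'\}$.

Compare the two descriptions of $\mathcal L$. If $v\in\ker dt$, then $-i_v\omega=s^*\alpha$ with $ds(v)=P^\sharp\alpha$. Thus $v=\Pi^\sharp s^*\alpha$. Every $\alpha$ arises in this way, by counting dimensions, so $s_*\Pi=P$. If $v\in\ker ds$, then $i_v\omega=t^*\alpha'$, and again every $\alpha'$ arises. So $ds(\Pi^\sharp t^*\alpha')=0$.
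\end{proof}

\subsection{The twisted gluing map}
Let $P_0,P_1$ be compatible Poisson structures on $X$. In the rest of this section $\lambda,\mu$ are complex numbers and $P_{(\lambda)}=P_0+\lambda P_1$. Write points of $T^*X\times T^*X$ as $z=(\xi,\eta)$, and consider the Poisson structures
\[
B^+_\lambda=\Pi_{P_0+\lambda P_1}\oplus\lambda\pi,\qquad
B^-_\mu=\Pi_{P_1+\mu P_0}\oplus\mu\pi .
\]
By \eqref{scale}, the map $\Sigma_\lambda(\xi,\eta)=(\lambda\xi,\lambda^{-1}\eta)$ takes $B^+_\lambda$ to $\lambda B^-_{1/\lambda}$.

Fix $\kappa\in\C$ with $k:=e^\kappa\ne1$. Let $\theta(y,x)=\exp_y^{-1}(x)\in T_yX$, which is defined near the diagonal. For $\lambda\neq0$ put
\[
H_\lambda(\xi,\eta)=\frac\kappa\lambda\,\big\langle\eta,\ \theta\big(s(\eta),\,t_{P_{(\lambda)}}(\xi)\big)\big\rangle .
\]
Both factors of the pairing vanish at each $o_x$, so $dH_\lambda(o_x)=0$. Let $\psi_\lambda$ be the time-one Hamiltonian flow of $H_\lambda$ with respect to $B^+_\lambda$, and set
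\[
F_\lambda=\Sigma_\lambda\circ\psi_\lambda .
\]
These objects depend holomorphically on the parameter. They are defined near each $o_x$, uniformly on compact sets of parameters. We have
\begin{equation}\label{F}
F_\lambda(o_x)=o_x,\qquad (F_\lambda)_*B^+_\lambda=\lambda B^-_{1/\lambda},\qquad s\circ\mathrm{pr}_1\circ F_\lambda=s\circ\mathrm{pr}_1 .
\end{equation}
The last identity follows from Lemma~\ref{dual}, because $H_\lambda$ depends on $\xi$ only through $t_{P_{(\lambda)}}(\xi)$.

Fix $x_*\in X$ and a chart centred at $x_*$. Write $\xi=(x,p)$ and $\eta=(y,a)$. The quadratic part of $H_\lambda$ at $o_{x_*}$ is
\[
\frac\kappa\lambda\,a\cdot\big(x+P_{(\lambda)}^\sharp p-y\big),
\]
with $P_{(\lambda)}$ evaluated at $x_*$. By \eqref{dt}, the linearized Hamiltonian equations are
\[
\dot x=0,\qquad \dot a=\kappa a,\qquad \dot p=-\frac\kappa\lambda\,a,\qquad \dot y=\kappa\big(x+P_{(\lambda)}^\sharp p-y\big).
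\]
Integrate them and apply $\Sigma_\lambda$. The differential of $F_\lambda$ at $o_{x_*}$ is then
\begin{equation}\label{dF}
\begin{aligned}
x&\mapsto x, & a&\mapsto k\lambda^{-1}a,\\
p&\mapsto\lambda p-(k-1)a,\qquad & y&\mapsto k^{-1}y+(1-k^{-1})x+r_\lambda(p,a),
\end{aligned}
\end{equation}
where $r_\lambda(p,a)=(1-k^{-1})\,P_{(\lambda)}^\sharp\big(p-\frac{k-1}{2\lambda}a\big)$. We only need that $r_\lambda$ is linear in $(p,a)$, with Laurent polynomial coefficients.

\subsection{A nonlinear Riemann--Hilbert problem}
Let $\W$ be the Banach algebra of absolutely convergent Fourier series on $|\lambda|=1$. Let $\W_+$ be the subalgebra of series without negative powers. Its elements are continuous on the closed unit disc and holomorphic inside.

Given $w=(w_0,w_1)\in T^*X\times T^*X$ near $o_{x_*}$, we look for $z_\pm=(\xi_\pm,\eta_\pm)\in\W_+^{4n}$ such that
\begin{equation}\label{RH}
z_-(1/\lambda)=F_\lambda(z_+(\lambda))\quad(|\lambda|=1),\qquad \eta_-(0)=w_0,\qquad\eta_+(0)=w_1 .
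\end{equation}

\begin{lemma}\label{solve}
For $w$ near $o_{x_*}$, problem \eqref{RH} has a unique solution $z_\pm(\,\cdot\,;w)$ near the constant pair $o_{x_*}$, and it depends holomorphically on $w$. On some neighbourhood of $o_{x_*}$, all the maps
\[
e^\pm_\lambda:w\mapsto z_\pm(\lambda;w),\qquad|\lambda|\le1,
\]
are local biholomorphisms.
\end{lemma}

\begin{proof}
In our chart $o_{x_*}=0$. The map $(\lambda,z)\mapsto F_\lambda(z)$ is holomorphic near $\{\frac12\le|\lambda|\le2\}\times\{0\}$. By Cauchy's estimates, its Taylor coefficients in $z$ have $\W$-norms growing at most geometrically. Hence
\[
\Psi(z_+,z_-)=\big(z_-(1/\lambda)-F_\lambda(z_+(\lambda)),\ \eta_-(0),\ \eta_+(0)\big)
\]
is a holomorphic map from a neighbourhood of $0$ in $\W_+^{4n}\times\W_+^{4n}$ to $\W^{4n}\times\C^{4n}$. We show that $d\Psi_0$ is bijective.

Let $\Lambda$ be the $\W^{4n}$-component of $d\Psi_0$. By \eqref{dF}, its four entries are
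\begin{gather*}
x_--x_+,\qquad a_--k\lambda^{-1}a_+,\qquad p_--\lambda p_++(k-1)a_+,\\
y_--k^{-1}y_+-(1-k^{-1})x_+-r_\lambda(p_+,a_+).
\end{gather*}
Here the minus variables are evaluated at $1/\lambda$. For $c\ne0$ and $j\le1$, the map $(f_+,f_-)\mapsto f_-(1/\lambda)-c\lambda^jf_+(\lambda)$ from $\W_+^2$ to $\W$ is onto. Solving for $x,a,p,y$ in this order shows that $\Lambda$ is onto.

Comparing Fourier coefficients in the same order determines $\ker\Lambda$. It is parametrized by $(x_0,y_0,a_0,a_1)\in\C^{4n}$ as follows:
\[
\begin{aligned}
x_+&=x_0, & x_-&=x_0,\\
a_+(\lambda)&=a_0+\lambda a_1, & a_-(\mu)&=k(a_1+\mu a_0),\\
p_+&=(k-1)a_1,\qquad & p_-&=-(k-1)a_0,\\
y_+(\lambda)&=y_0+\cdots, & y_-(\mu)&=k^{-1}y_0+(1-k^{-1})x_0+\cdots .
\end{aligned}
\]
The dots denote terms linear in $(a_0,a_1)$.

Suppose that $\eta_+(0)=\eta_-(0)=0$ for such a solution. Then $a_0=a_1=0$, next $y_0=0$, and finally $x_0=0$ because $k\ne1$. So $(\eta_-(0),\eta_+(0))$ maps $\ker\Lambda$ isomorphically onto $\C^{4n}$, and $d\Psi_0$ is bijective. The inverse function theorem gives the first assertion.

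The table also shows that, for each $\lambda$, either of the conditions $z_+(\lambda)=0$ and $z_-(\lambda)=0$ forces all four parameters to vanish. Thus $de^\pm_\lambda$ is invertible at $o_{x_*}$. Compactness of the closed disc gives the second assertion.
\end{proof}

\subsection{The realization}
On a neighbourhood of $o_{x_*}$ in the $w$-space, define Poisson structures
\[
Q^\pm_\lambda=(e^\pm_\lambda)^*B^\pm_\lambda,\qquad|\lambda|\le1 .
\]
At each point they are continuous in $\lambda$ on the closed disc and holomorphic inside. On the unit circle $e^-_{1/\lambda}=F_\lambda\circ e^+_\lambda$, so \eqref{F} gives $Q^+_\lambda=\lambda Q^-_{1/\lambda}$. Comparing Fourier coefficients, we find bivector fields $Q_0,Q_1$ with
\[
Q^+_\lambda=Q_0+\lambda Q_1,\qquad Q^-_\mu=Q_1+\mu Q_0 .
\]

Likewise, \eqref{F} gives $s(\xi_+(\lambda;w))=s(\xi_-(1/\lambda;w))$ on the circle. Both sides are therefore independent of $\lambda$. Call their value $u(w)$. Then $u=s\circ\mathrm{pr}_1\circ e^+_\lambda$ for every $|\lambda|\le1$. By Lemma~\ref{dual}, $u$ is a submersion taking $Q_0+\lambda Q_1$ to $P_0+\lambda P_1$. Hence
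\[
u_*Q_0=P_0,\qquad u_*Q_1=P_1 .
\]

We now identify $Q_0$ and $Q_1$. For local functions $f,g$ on $T^*X$, put $f_\lambda(w)=f(\eta_+(\lambda;w))$, and similarly $g_\lambda$. By the definition of $Q^+_\lambda$,
\[
(Q_0+\lambda Q_1)(df_\lambda,dg_\lambda)=\lambda\,\{f,g\}_\pi(\eta_+(\lambda;w)).
\]
Since $B^+_0=\Pi_{P_0}\oplus0$, the functions $f_0=f(w_1)$ and $g_0=g(w_1)$ are Casimirs of $Q_0$. Differentiating at $\lambda=0$ therefore gives
\[
\{f(w_1),g(w_1)\}_{Q_1}=\{f,g\}_\pi(w_1).
\]
The same argument with $Q^-_\mu$ shows that functions of $w_0$ are Casimirs of $Q_1$ and have canonical $Q_0$-brackets. As $(w_0,w_1)$ are coordinates,
\[
Q_0=\pi\oplus0,\qquad Q_1=0\oplus\pi .
\]

It remains to let $x_*$ vary. Problem \eqref{RH} is intrinsic, and a change of chart acts holomorphically on elements of $\W_+^{4n}$ near a constant. By uniqueness, the germ $u_{x_*}$ of $u$ at $o_{x_*}$ does not depend on the chart.

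For $x$ near $x_*$, the constant pair $z_\pm=o_x$ solves \eqref{RH} with $w=o_x$. Uniqueness shows that $u(o_x)=x$, and that the germ of $u$ at $o_x$ is $u_x$. So the germs $u_x$ form a section, over the closed set $\{o_x:x\in X\}$, of the sheaf of holomorphic maps to $X$. A section of a sheaf over a closed subset of a paracompact space extends to a neighbourhood \cite[II.3.3.1]{God}. After shrinking that neighbourhood, we obtain (i) for $\K=\C$.

\subsection{Real forms}\label{real}
Let $M$ be real-analytic. It embeds analytically in a Euclidean space \cite{Gra}, so it has an analytic connection. Choose a complexification $X$ \cite{WB}, with conjugation $z\mapsto\bar z$ fixing exactly $M$, to which the connection and $P_0,P_1$ extend.

Write $F_\lambda[P_0,P_1,\kappa]$ to show the dependence on the data. For any holomorphic compatible pair $R_0,R_1$, the construction gives
\begin{equation}\label{conj}
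\overline{F_\lambda[R_0,R_1,\kappa](z)}=F_{\bar\lambda}[\bar R_0,\bar R_1,\bar\kappa](\bar z).
\end{equation}
Put $z^\dagger(\lambda)=\overline{z(\bar\lambda)}$.

\smallskip
\emph{Proof of (i) for $\K=\R$.} Take $R_i=P_i$ and $\kappa=\log2$. If $(z_+,z_-)$ solves \eqref{RH} for $w$, then $(z_+^\dagger,z_-^\dagger)$ solves it for $\bar w$. So $u(\bar w)=\overline{u(w)}$ near the points $o_x$, $x\in M$. The restriction of $u$ to real points is the required map.

\smallskip
\emph{Proof of (ii).} Over either field, apply (i) to
\[
P_0'=\frac{c_1P_0-P_1}{c_1-c_0},\qquad P_1'=\frac{P_1-c_0P_0}{c_1-c_0}.
\]
These satisfy $P_0'+P_1'=P_0$ and $c_0P_0'+c_1P_1'=P_1$.

\smallskip
\emph{Proof of (iii).} Take $R_0=P_0+iP_1$ and $R_1=P_0-iP_1$, and let $\kappa$ be purely imaginary with $e^\kappa=-1$. Put $\mu=1/\lambda$. By \eqref{scale}, $\Sigma_\lambda\psi_\lambda\Sigma_\lambda^{-1}$ is the time-one flow, with respect to $B^-_\mu$, of
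\[
\lambda\,H_\lambda\circ\Sigma_\mu=\frac\kappa\mu\big\langle\eta,\ \theta(s(\eta),t_{R_1+\mu R_0}(\xi))\big\rangle .
\]
It follows that $F_\lambda[R_0,R_1,\kappa]^{-1}=F_\mu[R_1,R_0,-\kappa]$. With \eqref{conj}, this gives $\overline{F_\lambda(z)}=F_\lambda^{-1}(\bar z)$ for $|\lambda|=1$.

So if $(z_+,z_-)$ solves \eqref{RH} for $(w_0,w_1)$, then $(z_-^\dagger,z_+^\dagger)$ solves it for $(\bar w_1,\bar w_0)$. Hence $u(\bar w_1,\bar w_0)=\overline{u(w_0,w_1)}$, and $v(w_0)=u(w_0,\bar w_0)$ takes values in $M$. Since $v(0_x)=x$ for $x\in M$, the map $v$ is a submersion near $M$. Finally $\pi$ has type $(2,0)$, so in real coordinates on $M$
\[
\pi(dv^a,dv^b)=\{u^a,u^b\}_{\pi\oplus0}(w_0,\bar w_0)=(P_0^{ab}+iP_1^{ab})(v).
\]
Taking real and imaginary parts completes the proof of Theorem~\ref{A}. \qed

\section{Proof of Theorem \ref{C}}

In this section and the next, $\lambda=(\lambda_0,\lambda_1)$ is a homogeneous parameter.

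\subsection{A vanishing lemma}
Let $T$ and $V$ be finite-dimensional $\K$-vector spaces, and let $e_1,\dots,e_n$ be a basis of $V$. Let $D_\lambda:V^*\to T$ depend linearly on $\lambda$. Regard the images $D^a_\lambda$ of the dual basis as constant vector fields on $T$.

Let $\mathcal S_d$ be the space of homogeneous polynomials of degree $d$ on $T$, with $\mathcal S_d=0$ for $d<0$. Let $\K[\lambda]_j$ be the space of homogeneous polynomials of degree $j$ in $\lambda$. Put $\delta=\sum_ae_a\wedge D^a_\lambda$. Then $\delta^2=0$.

\begin{lemma}\label{koszul}
Suppose that the complexification of $D_\lambda$ is injective for some $\lambda$ and has kernel of dimension at most $1$ for all $\lambda\in\C^2\setminus\{0\}$. Then for every $d\ge0$ the sequence
\[
V\otimes\mathcal S_{d+1}\xrightarrow{\ \delta\ }\Lambda^2V\otimes\mathcal S_d\otimes\K[\lambda]_1\xrightarrow{\ \delta\ }\Lambda^3V\otimes\mathcal S_{d-1}\otimes\K[\lambda]_2
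\]
is exact.
\end{lemma}

\begin{proof}
We may take $\K=\C$. On $\PP^1$ consider the complex of sheaves
\[
\mathcal K^j=\Lambda^jV\otimes\mathcal S_{d+2-j}\otimes\OO(j-1),\qquad j\ge0,
\]
with differential $\delta$. Since $j-1\ge-1$, no $\mathcal K^j$ has higher cohomology. So the homology of the displayed sequence is the hypercohomology $\mathbb H^2(\PP^1,\mathcal K)$.

Let $\mathcal H^q$ be the cohomology sheaves of $\mathcal K$. They are coherent and $\PP^1$ is a curve. By the spectral sequence $H^p(\mathcal H^q)\Rightarrow\mathbb H^{p+q}$, it suffices to show that $\mathcal H^2=0$ and $H^1(\PP^1,\mathcal H^1)=0$.

Work near a point of $\PP^1$, trivialize $\OO(1)$, and sum over all polynomial degrees. We obtain the Koszul complex of the commuting operators $D^1_\lambda,\dots,D^n_\lambda$ acting on polynomials on $T$ with coefficients in $\OO$. By hypothesis, after renumbering, $D^1_\lambda,\dots,D^{n-1}_\lambda$ are independent near the point. Choose linear coordinates $z_1,z_2,\dots$ on $T$, depending holomorphically on $\lambda$, with $D^a_\lambda=\partial/\partial z_a$ for $a<n$.

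Our complex is the mapping cone, up to shift, of $D^n_\lambda$ acting on the polynomial de Rham complex in $z_1,\dots,z_{n-1}$. By the polynomial Poincar\'e lemma, it is quasi-isomorphic to
\[
\OO[z_n,z_{n+1},\dots]\xrightarrow{\ D^n_\lambda\ }\OO[z_n,z_{n+1},\dots],
\]
placed in degrees $0$ and $1$. Therefore $\mathcal H^2=0$.

Where $D_\lambda$ is injective, we can also arrange $D^n_\lambda=\partial/\partial z_n$, and then $\mathcal H^1=0$. This covers all but finitely many points. So $\mathcal H^1$ has finite support, and $H^1(\PP^1,\mathcal H^1)=0$.
\end{proof}

\subsection{Extending jets}
Use coordinates to identify $M$ locally with an open subset of $V=\K^n$. Let $z$ be coordinates on $S$ centred at $y$. For a germ $u:(S,y)\to M$ put
\[
E^{ab}(u)=\{u^a,u^b\}_\lambda-P^{ab}_\lambda(u),
\]
where $\{\,,\}_\lambda$ is the bracket of $Q_\lambda$ and $P_\lambda=\lambda_0P_0+\lambda_1P_1$. Then $E(u)$ takes values in $\Lambda^2V\otimes\K[\lambda]_1$, and $u$ is bi-Poisson exactly when $E(u)=0$.

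We have $\{u^a,P_\lambda^{bc}(u)\}_\lambda=\sum_j(\partial_jP^{bc}_\lambda)(u)\,\big(E^{aj}+P_\lambda^{aj}(u)\big)$. Sum cyclically over $a,b,c$, and use the Jacobi identities of $Q_\lambda$ and $P_\lambda$. For every $u$ we obtain
\begin{equation}\label{bianchi}
\sum_{\mathrm{cyc}}\{u^a,E^{bc}\}_\lambda=-\sum_{\mathrm{cyc}}\sum_j(\partial_jP^{bc}_\lambda)(u)\,E^{aj}.
\end{equation}

Let $D^a_\lambda=Q_\lambda^\sharp(du^a)$ at $y$, so that $\{u^a,\cdot\}_\lambda$ has constant part $D^a_\lambda$. For $d\ge1$ and $v\in V\otimes\mathcal S_{d+1}$,
\begin{equation}\label{symbol}
E(u+v)=E(u)+\delta v+O(|z|^{d+1}).
\end{equation}
Indeed $(\delta v)^{ab}=D^a_\lambda v^b-D^b_\lambda v^a$, while $\{v^a,v^b\}_\lambda=O(|z|^{2d})$ and $P_\lambda(u+v)-P_\lambda(u)=O(|z|^{d+1})$.

\begin{lemma}\label{extend}
Suppose that $du_y$ is admissible and $E(u)=O(|z|^d)$ with $d\ge1$. Then $E(u+v)=O(|z|^{d+1})$ for some $v\in V\otimes\mathcal S_{d+1}$.
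\end{lemma}

\begin{proof}
Let $E_d$ be the part of $E(u)$ of degree $d$. The part of \eqref{bianchi} of degree $d-1$ reads $\delta E_d=0$. Lemma~\ref{koszul} gives $v$ with $\delta v=-E_d$. Now apply \eqref{symbol}.
\end{proof}

\subsection{Analytic solutions}
We use the Cartan--K\"ahler theorem in Goldschmidt's form; see \cite[Theorem 9.1]{Gol} and \cite[Chapter IX]{BCG}.

\begin{cited}[Goldschmidt]
Let $\mathcal R_1\subset J^1(S,M)$ be a real-analytic submanifold fibred over $S$. Let $\mathcal R_d\subset J^d(S,M)$ be its prolongations and $g_d\subset\mathrm{Sym}^dT^*S\otimes TM$ their symbols. Suppose that for all $d\ge1$ the symbol $g_{d+1}$ is a vector bundle over $\mathcal R_1$ and the projection $\mathcal R_{d+1}\to\mathcal R_d$ is onto. Then every point of $\mathcal R_1$ is the $1$-jet of a local analytic solution.
\end{cited}

The holomorphic version follows by adjoining the Cauchy--Riemann equations. The resulting real system has the same prolongations and symbols as the holomorphic one.

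Admissibility is an open condition on $1$-jets, because $\PP^1$ is compact. Let $\mathcal R_1$ be the set of admissible $1$-jets with $E=0$. The derivative of $E$ with respect to $du_y$ is
\[
\delta:V\otimes\mathcal S_1\to\Lambda^2V\otimes\K[\lambda]_1 .
\]
It is onto by the case $d=0$ of Lemma~\ref{koszul}. So $\mathcal R_1$ is an analytic submanifold, cut out transversally by $E=0$, and it projects submersively to $S$. Replace $\mathcal R_1$ by the connected component containing $\ell$, and $S$ by the image of this component.

The prolongation $\mathcal R_d$ consists of the $d$-jets over $\mathcal R_1$ for which $E(u)=O(|z|^d)$ at the source point. By Lemma~\ref{extend}, $\mathcal R_{d+1}\to\mathcal R_d$ is onto.

By \eqref{symbol}, $g_{d+1}$ is the kernel of the first map in Lemma~\ref{koszul}. The ranks of the two maps in that lemma are lower semicontinuous on $\mathcal R_1$. By exactness their sum is constant. So both ranks are constant, and $g_{d+1}$ is a vector bundle.

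Goldschmidt's theorem now gives an analytic bi-Poisson germ with differential $\ell$. This proves Theorem~\ref{C}. \qed

\section{Proof of Theorem \ref{B}}\label{sec:B}

Let $c_1,\dots,c_m$ be the eigenvalues at $y$. The kernels of the skew forms $Q_1(y)-c_iQ_0(y)$ are nonzero, even-dimensional, independent and mutually $Q_0$-orthogonal. So each is a plane, and $T_yS$ has a basis $\varepsilon_i,\phi_i$ with
\[
Q_0(y)=\sum_i\varepsilon_i\wedge\phi_i,\qquad Q_1(y)=\sum_ic_i\,\varepsilon_i\wedge\phi_i .
\]
An admissible map is surjective. By Theorem~\ref{C}, it suffices to find an admissible linear map $\ell$ taking $Q_i(y)$ to $P_i(x)$.

\smallskip
\emph{Case (a).} Choose a basis $e_1,\dots,e_n$ of $T_xM$. Put $w_{ii}=0$ and
\[
w_{ij}=\frac{P_1^{ij}(x)-c_jP_0^{ij}(x)}{c_i-c_j}\qquad(i\ne j).
\]
Define $\ell(\varepsilon_i)=e_i$ and $\ell(\phi_i)=\sum_jw_{ij}e_j$ for $i\le n$. Let $\ell$ vanish on the other basis vectors. Since
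\[
w_{ij}-w_{ji}=P_0^{ij}(x),\qquad c_iw_{ij}-c_jw_{ji}=P_1^{ij}(x),
\]
the map $\ell$ takes $Q_0(y),Q_1(y)$ to $P_0(x),P_1(x)$.

For $i\le n$, the $\phi_i$-component of $D_\lambda\alpha$ is $(\lambda_0+c_i\lambda_1)\,\alpha(e_i)$. For $\lambda\neq0$, at most one of the factors $\lambda_0+c_i\lambda_1$ vanishes, and for generic $\lambda$ none does. So $\ell$ is admissible.

\smallskip
\emph{Case (b).} Let $\mathcal P_k$ be the space of polynomials in $\zeta$ of degree at most $k$, with $\mathcal P_{-1}=0$. By the classification of skew-symmetric pencils \cite{Tho}, $T_x^*M$ is a sum of $r$ Kronecker blocks $\mathcal P_k^*\oplus\mathcal P_{k-1}$, orthogonal for both forms. In each block the two summands are isotropic, and
\[
P_0(g,f)=g(f),\qquad P_1(g,f)=g(\zeta f)\qquad(g\in\mathcal P_k^*,\ f\in\mathcal P_{k-1}).
\]
The numbers $k+1$ add up to $(n+r)/2\le m$. So we can assign to the blocks disjoint index sets $I$ of size $k+1$.

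Let $\varepsilon^i,\phi^i$ be the dual basis of $T_y^*S$. The evaluations at $c_i$, $i\in I$, form a basis of $\mathcal P_k^*$. Define $\ell^*$ on the block by
\[
\ell^*(\mathrm{ev}_{c_i})=\varepsilon^i,\qquad\ell^*(f)=\sum_{i\in I}f(c_i)\,\phi^i .
\]
Then $\ell^*$ is injective and preserves both forms. Its complexified image contains no $\phi^i$, because a nonzero element of $\mathcal P_{k-1}$ cannot have $k$ roots. For $\lambda\ne0$, the kernel of $Q_\lambda(y)$ is zero or one of the planes $\langle\varepsilon^i,\phi^i\rangle$. So $\ell$ is admissible. \qed

\subsection*{The Toda lattice is universal}
The $n$-particle Toda pair on $\R^{2n}$ \cite{DO,DMP} is
\begin{align*}
\Lambda_0&=\sum_i\partial_{q^i}\wedge\partial_{p_i},\\
\Lambda_1&=-\sum_{i<j}\partial_{q^i}\wedge\partial_{q^j}+\sum_ip_i\,\partial_{q^i}\wedge\partial_{p_i}+\sum_{i<n}e^{q^i-q^{i+1}}\partial_{p_{i+1}}\wedge\partial_{p_i}.
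\end{align*}
Without the last sum, the Pfaffian of $\Lambda_1-c\Lambda_0$ would be $\pm\prod_i(p_i-c)$. Choose a point $y$ where the $p_i$ are distinct and the exponentials are sufficiently small. There the Pfaffian has $n$ simple real roots. By Theorem~\ref{B}(a), every real-analytic bi-Hamiltonian germ of dimension at most $n$ is a quotient of the single germ $(\R^{2n},\Lambda_0,\Lambda_1,y)$.

\section{Two applications}\label{sec:app}

Write $[a,b]_J=[Ja,b]+[a,Jb]-J[a,b]$. In this section $\lambda$ is a scalar.

\subsection{Veronese webs}
We follow \cite{Pan17}. A \emph{partial Nijenhuis operator} on an $m$-manifold $B$ consists of an integrable subbundle $A\subset TB$ and a bundle map $J:A\to TB$ such that
\[
[a,a']_J\in\Gamma(A),\qquad[Ja,Ja']=J[a,a']_J\qquad(a,a'\in\Gamma(A)).
\]
It is of \emph{generic Kronecker type} if $A$ has corank $1$ and $J-\lambda$ is injective for all $\lambda\in\C$. Such operators correspond to Veronese webs, whose foliations are tangent to the hyperplanes $(J-\lambda)A$.

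At each point, the pair (inclusion, $J$) is a single Kronecker block. Any two such linear pairs are isomorphic. In a suitable basis, $(J-\lambda)A$ is annihilated by $(1,\lambda,\dots,\lambda^{m-1})$. So any $m$ of these hyperplanes intersect in zero.

Panasyuk \cite{Pan17} proved for $m=3$, and conjectured for all $m$, that $J$ extends locally to any given normal form of a cyclic Nijenhuis operator. The next result proves this in the analytic category. It also allows points where the Jordan type of the operator changes.

\begin{maincor}\label{D}
Let $(A,J)$ be an analytic partial Nijenhuis operator of generic Kronecker type on $B$, and let $b\in B$. Let $L$ be any analytic Nijenhuis operator near $0\in\K^m$ with $L(0)$ cyclic. Then there is a germ of an analytic diffeomorphism $\chi:(\K^m,0)\to(B,b)$ with $(\chi_*L)|_A=J$.
\end{maincor}

\begin{proof}
The bundle $A$ carries two compatible Lie algebroid structures \cite{Pan17}. Their brackets are $[\,,]$ and $[\,,]_J$, and their anchors are the inclusion $\rho_0$ and $\rho_1=J$. They define compatible fibrewise linear Poisson structures $P_0,P_1$ on $M=A^*$. At $x=0_b$ we have $T^*_xM=A_b\oplus T_b^*B$. Both summands are isotropic, and $P_i(a,\beta)=\beta(\rho_ia)$.

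In the same way, $L$ defines a pair $Q_0,Q_1$ on $S=T^*\K^m$, with $Q_0$ symplectic. The recursion operator $N$ preserves the tangent bundle of the zero section and acts on it as $L$.

Let $\alpha$ be a cyclic vector of $L(0)^*$. No complex eigenvector of $L(0)$ is annihilated by $\alpha$. So the pair (inclusion, $L(0)$) on $\ker\alpha$ is a single Kronecker block. Hence there is a linear isomorphism $\chi_0:\K^m\to T_bB$ with
\[
\chi_0(\ker\alpha)=A_b,\qquad\chi_0L(0)=J\chi_0\ \text{ on }\ker\alpha .
\]
Define $\ell:T_0S\to T_xM$ by $\ell^*(a,\beta)=(\chi_0^{-1}a,\chi_0^*\beta)$. It takes $Q_i(0)$ to $P_i(x)$. The map $Q_0^\sharp\ell^*$ is injective. The kernel of $(Q_1-\lambda Q_0)^\sharp\ell^*$ is isomorphic to $\ker(L(0)^*-\lambda)$, which has dimension at most $1$ because $L(0)$ is cyclic.

Theorem~\ref{C} gives a bi-Poisson submersion germ $u:S\to M$ with differential $\ell$. Let $\chi$ be the composite of the zero section $\K^m\to S$, the map $u$, and the projection $M\to B$. Its differential at $0$ is $\chi_0$. We use $\chi$ to identify $\K^m$ locally with $B$.

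Fix a point of the zero section near $0$. Since $\dim S-\dim M=1$, the kernel of $du$ there is spanned by $Q_0^\sharp\nu$ for some covector $\nu$. For $\lambda\in\K$, let $\beta_\lambda\ne0$ annihilate $(J-\lambda)A$. Its pullback to $M$ lies in the kernel of $P_1-\lambda P_0$. So its pullback $\gamma_\lambda$ to $S$ satisfies $(Q_1-\lambda Q_0)^\sharp\gamma_\lambda\in\ker du$. Equivalently, $(N^*-\lambda)\gamma_\lambda\in\K\nu$.

Restrict this relation to the zero section, and let $\nu'$ be the restriction of $\nu$. We obtain $(L^*-\lambda)\beta_\lambda\in\K\nu'$. For large $\lambda$ the left side is nonzero, and therefore
\[
(L-\lambda)\ker\nu'=\ker\beta_\lambda=(J-\lambda)A .
\]
Letting $\lambda\to\infty$ gives $\ker\nu'=A$. So for $a\in A$, the vector
\[
La-Ja=(L-\lambda)a-(J-\lambda)a
\]
lies in $(J-\lambda)A$ for all large $\lambda$. Hence it is zero.
\end{proof}

\subsection{Lie's third theorem for compatible brackets}

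\begin{maincor}\label{E}
Let $[\,,]_0$ and $[\,,]_1$ be compatible Lie brackets on an $n$-dimensional vector space $\mathfrak g$ over $\K$. Let $N=\operatorname{diag}(c_1,\dots,c_n)$ be a constant operator on $\K^n$ with distinct entries. Then there is a linear map $a\mapsto X_a$ from $\mathfrak g$ to analytic vector fields near $0\in\K^n$, which is an isomorphism onto each tangent space, such that
\[
[X_a,X_b]=X_{[a,b]_0},\qquad[X_a,X_b]_N=X_{[a,b]_1}.
\]
\end{maincor}

\begin{proof}
Realize the two Lie--Poisson structures near $0\in\mathfrak g^*$ by the constant model \eqref{flat}. Use the map $\ell$ of case (a), with $\varepsilon_i=\partial_{p_i}$ and $\phi_i=\partial_{q_i}$. Here all $w_{ij}=0$, so $q_1,\dots,q_n$ are coordinates on the fibre $Y=u^{-1}(0)$.

Let $N$ also denote the recursion operator of the model, and put $X_a=Q_0^\sharp\,d(u^*a)$. Both Poisson structures vanish at $0\in\mathfrak g^*$. So $X_a$ and $NX_a=Q_1^\sharp\,d(u^*a)$ are tangent to $Y$. The $X_a$ span $TY$, by counting dimensions. Thus $N$ preserves $TY$, and it acts there as $\operatorname{diag}(c_i)$ because $N^*dq_i=c_i\,dq_i$.

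Since $u$ is bi-Poisson, $a\mapsto(1+\lambda N)X_a$ is a Lie algebra homomorphism for the bracket $[\,,]_0+\lambda[\,,]_1$. The coefficients of $1$ and $\lambda$ give the two identities.
\end{proof}

\end{document}
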